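\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\many}{\rightsquigarrow}
\newcommand{\nmany}{\mathrel{\not\rightsquigarrow}}
\newcommand{\Lam}{\Lambda}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof that long-range percolation\\ has no infinite cluster at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

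\begin{document}
\maketitle

\begin{abstract}
Consider percolation on $\Z^d$, $d\ge2$, with edge probabilities $1-e^{-\beta J(x-y)}$, where $J$
has the symmetries of the cube and is positive on unit vectors. Pei recently showed that all
critical clusters are finite if $\liminf_n n^d\sum_{\norm{x}>n}J(x)=0$. We give a shorter proof, in
which the exponent $d$ may be replaced by any positive number. It therefore covers
$J(x)\asymp\norm{x}^{-d-\alpha}$ for every $\alpha>0$, including the value $\alpha=d$ that was left
open. Like Pei, we use the Kozma--Nitzan gluing inequality, whose proof we include. The
simplification comes from tracking how many points a cluster has in a box, and from placing seeds
on a sparse random set instead of a boundary layer. The resulting extension lemma makes no
reference to the lengths of edges.
\end{abstract}

\section{Introduction}

\subsection{The model and the main result}

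Fix a summable kernel $J:\Z^d\setminus\{0\}\to[0,\infty)$ with $J(x)=J(-x)$. Under $\Pp_\beta$, the
edges $\{x,y\}$ of the complete graph on $\Z^d$ are open independently, with probabilities
$1-e^{-\beta J(x-y)}$. Let $\theta(\beta)$ be the probability that the open cluster of $0$ is
infinite, and let $\beta_c=\inf\{\beta:\theta(\beta)>0\}$. With $\norm{\cdot}$ the supremum norm and
$T(n)=\sum_{\norm{x}>n}J(x)$, our conditions on the kernel are these.
\begin{itemize}
\item[(Sym)] Permuting the coordinates or changing their signs preserves $J$.
\item[(Pos)] $J$ is positive at the unit vector $e_1$.
\item[(Tail$_\sigma$)] $\liminf_{n\to\infty}n^\sigma T(n)=0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Suppose that $d\ge2$ and that $J$ satisfies \textup{(Sym)}, \textup{(Pos)} and
\textup{(Tail$_\sigma$)} for some $\sigma>0$. Then $0<\beta_c<\infty$ and $\theta(\beta_c)=0$.
\end{theorem}

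The case $\sigma=d$ is the main theorem of Pei~\cite[Theorem~1.1]{Pei}. Our aim is a simpler proof
of that theorem. The proof is the same for all $\sigma$, so it also settles the decay
$\norm{x}^{-2d}$, which is left open in~\cite[Remark~7.2]{Pei}.

\begin{corollary}\label{cor:power}
Suppose that $d\ge2$, that \textup{(Sym)} and \textup{(Pos)} hold, and that
$J(x)=O(\norm{x}^{-d-\alpha})$ for some $\alpha>0$. Then $\theta(\beta_c)=0$.
\end{corollary}

\subsection{Earlier results}

Kozma and Nitzan~\cite{KN} showed that $\theta(p_c)=0$ for nearest-neighbour percolation on $\Z^d$
would follow from a gluing inequality on finite graphs. AI systems proved the inequality in 2026
(see~\cite{Leder,OpenAI}), and Blanc-Renaudie~\cite{BR}, Gou\'er\'e~\cite{Gouere} and
Jorritsma~\cite{Jorritsma} have given shorter accounts. Wu and Yang~\cite{WY} have since found a
short proof of $\theta(p_c)=0$ that avoids the inequality. It treats the nearest-neighbour model,
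and its counting argument needs $d\ge3$.

For long-range kernels, $\theta(\beta_c)=0$ had been established in the following cases.
\begin{itemize}
\item Berger~\cite{Berger} treated $J(x)\asymp\norm{x}^{-d-\alpha}$ with $\alpha<d$, and
Hutchcroft~\cite{Hutchcroft} obtained power-law bounds in that range.
\item The lace expansion applies to sufficiently spread-out kernels above the upper critical
dimension~\cite{HHS}.
\item Angel, de la Riva, Panagiotis and Shi~\cite{Angel}, building on~\cite{DST}, treated
exponential decay in the plane.
\item Pei~\cite{Pei} treated (Tail$_d$) in all dimensions $d\ge2$ by adapting~\cite{OpenAI}. This is
the work closest to ours, and we know of no other proof of its main theorem.
\end{itemize}
A related question is whether a supercritical model still percolates once its long edges are
deleted. Meester and Steif~\cite{MS} and B\"aumler~\cite{Baumler} studied it with long-range versions
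of the method of Grimmett and Marstrand~\cite{GM}. M\"onch~\cite{Monch} recently answered it for all
irreducible summable kernels in dimension $d\ge2$. These results concern $\beta>\beta_c$.

\subsection{Idea of the proof}

We show that $\theta(\beta)>0$ implies $\theta(q)>0$ for some $q<\beta$. The outline is that
of~\cite{KN,OpenAI,Pei}, which goes back to~\cite{GM}.
\begin{enumerate}
\item \emph{Sectors.} A fixed box $\Lam_m$ is likely to be joined, within $\Lam_{5\ell}$, to many
points in each sector of the annulus $\Lam_{5\ell}\setminus\Lam_\ell$. This remains true at some
$q<\beta$.
\item \emph{Extension.} Suppose that the box around each point of $B$ is likely to be joined to many
points of $B'$. Then a given cluster is unlikely to have many points in $B$ but few in $B'$.
\item \emph{Relay.} Twenty extensions lead from one large cube to the next.
\item \emph{Exploration.} Revealing the cubes one by one gives a comparison with supercritical site
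percolation on $\Z^2$.
\end{enumerate}

In~\cite{Pei}, the event handed from one region to the next is that the cluster touches the region.
To find seeds, one then has to retreat to a surrounding layer through which the cluster enters many
times. Each extension thus uses up a margin, and long edges may jump over the layer. Controlling
these two effects requires three separated scales, narrow target faces, two estimates that exclude
long edges, $d$ contraction steps in the relay, and the exponent $d$ in the tail condition. Two
changes remove all of these.

First, we hand on the event that the cluster has at least $N$ points in the region, and we put the
seeds on a random subset of that same region. Averaging over the density of this subset replaces
the search for a layer. No margin is needed, and the edges outside the seeds may have arbitrary
probabilities (Lemma~\ref{lem:extension}).

Second, in the absence of margins a step may land anywhere in a wide annulus. So we never have to
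show that long edges are unlikely. It suffices that a fixed fraction of the edge weight leaving
$\Lam_\ell$ ends in $\Lam_{5\ell}$, and any polynomial decay of $T$ gives this at infinitely many
scales (Lemma~\ref{lem:sectors}).

The exploration is lighter too. We reveal all edges among the examined cubes, which dispenses with
the parent chains and interfaces of~\cite[\S6]{Pei}, and the first cube is treated like the others.

\emph{Adapted results.} Step~2 in the proof of Lemma~\ref{lem:extension}, where relay points are
defined by conditioning on the seeds, comes from~\cite{KN,OpenAI} by way of~\cite[Lemma~4.1]{Pei}. So
does the use of conditional probabilities in the exploration. The square-root trick, steering by
signs, closing a bounded number of contacts at bounded cost, and the comparison with site
percolation all appear in~\cite{GM}. Measuring the boundary of a cluster by its total edge weight
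follows~\cite{Pei}, and the random subset is a ghost field in the sense of~\cite{AB}. The proof of the
gluing inequality is a condensed form of those in~\cite{BR,Gouere,Jorritsma}. Our contribution is
the two changes described above.

\subsection{Organization}
Section~\ref{sec:prelim} proves the gluing inequality and three elementary facts. The four steps
occupy Sections~\ref{sec:sectors}--\ref{sec:exploration}. Section~\ref{sec:corollary} contains the
proof of the corollary and comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. We quote only two facts about
percolation. One is Harris's inequality~\cite{Harris}: under a product measure, two increasing
events, or two decreasing events, are positively correlated. The other is that nearest-neighbour
bond and site percolation on $\Z^2$ have infinite clusters when the parameter is close
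to~$1$~\cite[Chapter~1]{Grimmett}.

\paragraph{Notation.} Let $\Lam_n=[-n,n]^d\cap\Z^d$, $\Lam_n(z)=z+\Lam_n$ and
$\norm{J}_1=\sum_xJ(x)$. The vertex set of the open cluster of $x$ is $C_x$, and
$C_S=\bigcup_{x\in S}C_x$. For a positive integer $N$, to be chosen later, and a vertex or vertex set
$S$, we write
\[
S\many B\qquad\text{if}\qquad |C_S\cap B|\ge N .
\]
The words ``in $U$'' mean that only edges with both endpoints in $U$ may be used.

A \emph{finite model} is independent bond percolation on a finite vertex set $V$, with arbitrary
edge probabilities $p_e\in[0,1]$. Conditioning on the states of a given set of edges yields another
finite model. A set $U\subset V\cap\Z^d$ is \emph{$q$-fresh} if each edge inside $U$ has the same
probability as under $\Pp_q$.

\paragraph{The gluing inequality.} We use the following form; see~\cite[(3)]{Jorritsma}.

\begin{theorem}\label{thm:gluing}
In a finite model, let $o\in V$ and $A\subset V$, and let $f$ be an increasing real function on the
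subsets of $V$. If $\E f(C_a)\ge0$ for all $a\in A$, then $\E[f(C_o);\,o\lr A]\ge0$.
\end{theorem}

We need only the case $f(C)=\tau-\1\{|C\cap B'|<N\}$ with $\tau>0$ and $B'\subset V$, which gives
\begin{equation}\label{eq:gluing}
\Pp(a\nmany B')\le\tau\ \text{ for all }a\in A
\qquad\Longrightarrow\qquad \Pp(o\lr A,\ o\nmany B')\le\tau .
\end{equation}
A reader who takes the gluing inequality as known, as~\cite{Pei} does, can go on to
Lemma~\ref{lem:basic}. The proof below uses the Markov chain of van den Berg, H\"aggstr\"om and
Kahn~\cite{BHK} and the monotone function $\Phi$ of~\cite{BR,Gouere,Jorritsma}. Put
$\av{f}_x^S=\E[f(C_x);\,x\nlr S]$.

\begin{lemma}[eliminating one vertex]\label{lem:eliminate}
Assume that all $p_e<1$. Let $a\notin S$, and let $f$ be increasing with $\av{f}_a^S=0$. Then there
is an increasing $f'\ge f$ such that $\av{f'}_x^{S\cup\{a\}}=\av{f}_x^S$ for all $x\in V$.
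\end{lemma}

\begin{proof}
For $K\subset V$, let $C_a^K$ and $C_S^K$ denote $C_a$ and $C_S$ after all edges touching $K$ have
been closed. For a function $g$ on the subsets of $V$ define
\[
\bar g(K)=\E\,g(C_a^K),\qquad \Pi g(K)=\E\,\bar g(C_S^K).
\]
The events $\{C_S=K\}$ and $\{C_a=K\}$ depend only on edges touching $K$. Hence, on $\{a\nlr S\}$,
\begin{equation}\label{eq:resample}
\E[g(C_a)\mid C_S]=\bar g(C_S),\qquad \E[\bar g(C_S)\mid C_a]=\Pi g(C_a).
\end{equation}
Thus $\Pi$ is a Markov operator for which the law of $C_a$ given $a\nlr S$ is stationary, and $f$ has
mean zero under this law. From every state the chain jumps to $\{a\}$ with probability at least
$\prod_{e\ni a}(1-p_e)>0$, so $\Pi^nf\to0$ geometrically. Moreover $\Pi$ preserves increasing
functions, since each of its two steps reverses the order. Therefore $g=\sum_{n\ge0}\Pi^nf$ is
increasing, and $f=g-\Pi g$.

Let $\Delta=\1\{a\nlr S\}\,(\bar g(C_S)-g(C_a))$. By~\eqref{eq:resample}, $\E[\Delta\mid C_S]=0$ and
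$\E[\Delta\mid C_a]=-\1\{a\nlr S\}f(C_a)$. In particular $\E[\Delta;\,x\nlr S]=0$. Splitting this
expectation according to whether $x\lr a$ gives
\begin{equation}\label{eq:transfer}
\E[f(C_x);\,x\nlr S,\ x\lr a]=\E[\Delta;\,x\nlr S\cup\{a\}]=\av{\Phi}_x^{S\cup\{a\}},
\end{equation}
where the second equality comes from conditioning on $C_x$, and
\[
\Phi(K)=\E\bigl[\1\{a\notin L\}\bigl(\bar g(L)-g(C_a^K)\bigr)\bigr],\qquad L=C_S^K .
\]
The event $\{L=L_0\}$ depends only on edges touching $L_0$, and $C_a^{L_0}$ only on the other edges.
So
\[
\Phi(K)=\E\bigl[\1\{a\notin L\}\bigl(g(C_a^L)-g(C_a^K)\bigr)\bigr].
\]
If $a\notin L$, then $C_a^K$ avoids $L$ and hence lies in $C_a^L$, so the integrand is nonnegative.
When $K$ grows, $L$ and $C_a^K$ shrink and $C_a^L$ grows, so the integrand increases. Thus $\Phi$ is
nonnegative and increasing, and by~\eqref{eq:transfer} we may take $f'=f+\Phi$.
\end{proof}

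\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
By continuity, applied to $f+\epsilon$ with $\epsilon\downarrow0$, we may assume that all $p_e<1$. We
prove by induction on $|A|$ that, for all $S$ disjoint from $A$ and all increasing $f$,
\[
\av{f}_a^S\ge0\ \text{ for all }a\in A\qquad\Longrightarrow\qquad \av{f}_o^S\ge\av{f}_o^{S\cup A}.
\]
The theorem is the case $S=\varnothing$, and the case $A=\varnothing$ is trivial. Subtracting a
nonnegative constant from $f$ can only decrease $\av{f}_o^S-\av{f}_o^{S\cup A}$. After subtracting
$\min_{a\in A}\E[f(C_a)\mid a\nlr S]$, we may therefore assume that $\av{f}_a^S=0$ for some $a\in A$.
The function $f'$ of Lemma~\ref{lem:eliminate} then satisfies the hypothesis for $S\cup\{a\}$ and
$A\setminus\{a\}$, so
$\av{f}_o^S=\av{f'}_o^{S\cup\{a\}}\ge\av{f'}_o^{S\cup A}\ge\av{f}_o^{S\cup A}$.
\end{proof}

\paragraph{Elementary facts.}
\begin{lemma}\label{lem:basic}
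\textup{(a)} $0<\beta_c<\infty$.
\textup{(b)} If $\theta(\beta)>0$, then $\Pp_\beta(|C_{\Lam_m}|=\infty)\to1$ as $m\to\infty$.
\textup{(c)} There are infinitely many $\ell$ with
\begin{equation}\label{eq:doubling}
T(4\ell)\le2^{-\sigma}T(2\ell).
\end{equation}
\end{lemma}
\begin{proof}
(a) Counting self-avoiding paths gives $\E_\beta|C_0|\le\sum_{n\ge0}(\beta\norm{J}_1)^n$, which is
finite for small $\beta$. For large $\beta$, the nearest-neighbour edges of a coordinate plane
percolate, by (Sym) and (Pos).

(b) The existence of an infinite cluster is a tail event of positive probability, so it is almost
sure.

(c) Otherwise $t_j=2^{\sigma j}T(2^j)$ is eventually strictly increasing, so $\liminf_jt_j>0$. Since
$n^\sigma T(n)\ge2^{-\sigma}t_j$ for $2^{j-1}\le n\le2^j$, this contradicts (Tail$_\sigma$).
\end{proof}

\section{Sectors at a percolating parameter}\label{sec:sectors}

The \emph{sectors} of scale $\ell$ are the $D=d2^d$ sets
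\[
\Gamma_{i,\varepsilon}=\{y\in\Lam_{5\ell}:\ |y_i|>\ell,\ \ \varepsilon_jy_j\ge0\text{ for all }j\},
\qquad 1\le i\le d,\quad\varepsilon\in\{\pm1\}^d .
\]
They cover $\Lam_{5\ell}\setminus\Lam_\ell$, and the symmetries in (Sym) permute them transitively.

\begin{lemma}[sectors]\label{lem:sectors}
Let $\theta(\beta)>0$ and $\gamma\in(0,1)$. There is $m\ge1$ such that, for every $N$, one can find
$\ell\ge m$ and $q\in[\beta/2,\beta)$ with
\begin{equation}\label{eq:sectors}
\Pp_q(\Lam_m\many\Gamma\text{ in }\Lam_{5\ell})>1-\gamma
\qquad\text{for every sector $\Gamma$ of scale $\ell$.}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b), choose $m$ so that $I=\{|C_{\Lam_m}|=\infty\}$ satisfies
$\Pp_\beta(I^c)<\gamma^D$. For $\ell\ge m$, let $\cF_\ell$ be generated by the edges inside
$\Lam_\ell$, and let $K_\ell$ be the set of vertices joined to $\Lam_m$ in $\Lam_\ell$. Put
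\[
w_y=\beta\sum_{x\in K_\ell}J(x-y)\quad(y\notin\Lam_\ell),\qquad W_\ell=\sum_{y\notin\Lam_\ell}w_y .
\]
Call $y\notin\Lam_\ell$ an \emph{exit} if it has an open edge to $K_\ell$. Given $\cF_\ell$, the
points $y$ are exits independently, with probabilities $1-e^{-w_y}$. If there is no exit then $I$
fails, so $e^{-W_\ell}\le\Pp_\beta(I^c\mid\cF_\ell)$. By L\'evy's zero--one law, $W_\ell\to\infty$
almost surely on $I$.

Now let $\ell\to\infty$ through the values satisfying~\eqref{eq:doubling}. For $x\in\Lam_\ell$,
\[
\sum_{y\notin\Lam_{5\ell}}J(x-y)\le T(4\ell)\le2^{-\sigma}T(2\ell)
\le2^{-\sigma}\sum_{y\notin\Lam_\ell}J(x-y).
\]
Hence the weights $w_y$ with $y\in\Lam_{5\ell}\setminus\Lam_\ell$ sum to at least
$(1-2^{-\sigma})W_\ell$. Let $U_\ell$ be the number of exits in $\Lam_{5\ell}$. Since
$1-e^{-w_y}\ge w_y/(1+w_y)\ge w_y/(1+\beta\norm{J}_1)$, the conditional mean of $U_\ell$ tends to
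infinity on $I$. Its conditional variance is at most its conditional mean. Chebyshev's inequality
and bounded convergence therefore give an $\ell$ with $\Pp_\beta(U_\ell<DN)<\gamma^D$.

If $U_\ell\ge DN$, some sector contains at least $N$ exits. The $D$ events
$\{\Lam_m\nmany\Gamma\text{ in }\Lam_{5\ell}\}$ are decreasing and equally likely, so by Harris's
inequality
\[
\Pp_\beta(\Lam_m\nmany\Gamma\text{ in }\Lam_{5\ell})^D\le\Pp_\beta(U_\ell<DN)<\gamma^D .
\]
This is~\eqref{eq:sectors} at $\beta$. Only finitely many edges are involved, so it also holds at
every $q$ close enough to $\beta$.
\end{proof}

\section{Extension by random thinning}\label{sec:extension}

The point of the next lemma is that $N$ depends neither on the model nor on the sets $B$ and $B'$.

\begin{lemma}[extension]\label{lem:extension}
Given $\beta>0$, $\tau\in(0,1)$ and $m\ge1$, there is $N$ such that the following holds for all
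$q\in[\beta/2,\beta]$. In a finite model, let $o\in V$, $B\subset V\cap\Z^d$ and $B'\subset V$. Suppose
that for every $z\in B$ the box $\Lam_m(z)$ is $q$-fresh and $\Pp(\Lam_m(z)\nmany B')\le\tau^3$. Then
\[
\Pp(o\many B,\ o\nmany B')\le5\tau .
\]
\end{lemma}

\begin{proof}
The \emph{seed} at $z\in B$ is the set of nearest-neighbour edges inside $\Lam_m(z)$. Let $b$ be the
number of its edges, each of which is open with probability $p=1-e^{-qJ(e_1)}$. The event $O_z$ that
they are all open has probability $\rho=p^b$. Put $k=\lceil1/(\tau\rho)\rceil$ and $k'=k|\Lam_{2m}|$.

For $M\subset B$, let $E_M$ be the union of the seeds at the points of $M$. Let $C'$ be the cluster of
$o$ after the edges of $E_M$ have been closed, and set
\[
Z=\{z\in M:\Lam_m(z)\cap C'\ne\varnothing\},\qquad Y=\{z\in M:\Lam_m(z)\cap C_o\ne\varnothing\}.
\]

\emph{Step 1: choosing $M$.} We find $M$ with
\begin{equation}\label{eq:thin}
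\Pp(o\many B,\ |Z|<k')\le\tau .
\end{equation}
Let $M$ contain each point of $B$ with probability $s$, independently of the other points and of
the edges, and write $\mathbf P_s$ for the joint law. Every edge of $E_M$ that touches $C'$ belongs to
a seed at a point of $Z$. So if these seeds are entirely closed, then $C_o=C'$ and $Y=Z$. In
particular, $Z=\varnothing$ forces $C_o\cap M=\varnothing$. Given $M$, the set $Z$ does not depend on
the edges of $E_M$. These observations give
\[
\mathbf P_s(o\many B,\ Z=\varnothing)\le(1-s)^N,\qquad
(1-p)^{bk'}\,\mathbf P_s(1\le|Z|<k')\le\mathbf P_s(1\le|Y|<k').
\]
Given all the edges, $|Y|$ is binomial with parameters $n$ and $s$, for some $n$ that does not depend
on $s$. For $1\le i\le n$, the beta integral gives
\[
\int_0^1\binom ni s^i(1-s)^{n-i}\,\frac{ds}s=\frac1i,\qquad\text{so}\qquad
\int_0^1\mathbf P_s(1\le|Y|<k')\,\frac{ds}s\le k' .
\]
Hence $\mathbf P_s(1\le|Y|<k')\le2k'/\log N$ for some $s\in[N^{-1/2},1]$. For this $s$,
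\[
\mathbf P_s(o\many B,\ |Z|<k')\le e^{-\sqrt N}+\frac{2k'(1-p)^{-bk'}}{\log N}.
\]
As $q$ ranges over $[\beta/2,\beta]$, $p$ stays in a compact subset of $(0,1)$. So we can fix $N$,
depending only on $J,\beta,\tau,m$, for which the right side is at most $\tau$. Some realization of
$M$ then satisfies~\eqref{eq:thin}, and we fix it.

\emph{Step 2: relay points.} Let $\xi$ be the configuration on $E_M$, and let
\[
A=\{z\in M:\ \Pp(z\nmany B'\mid\xi)\le\tau\}.
\]
Applying~\eqref{eq:gluing} conditionally on $\xi$ gives
\begin{equation}\label{eq:target}
\Pp(o\lr A,\ o\nmany B')\le\tau .
\end{equation}
For $z\in M$, the event $O_z$ is determined by $\xi$ and implies $C_z=C_{\Lam_m(z)}$. By the
inequalities of Markov and Harris,
\[
\Pp(O_z,\ z\notin A)\le\tau^{-1}\,\Pp(O_z,\ \Lam_m(z)\nmany B')\le\rho\tau^2 .
\]
Now condition on the edges outside $E_M$. This determines $Z$ and leaves the law of $\xi$ unchanged.
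If $|Z|\ge k'$, pick greedily $k$ points of $Z$ whose boxes $\Lam_m(z)$ are disjoint. The probability
that $O_z$ fails at all of them is $(1-\rho)^k\le e^{-1/\tau}\le\tau$. The probability that $O_z$
holds at one of them that is not in $A$ is at most $k\rho\tau^2\le2\tau$. Outside these two events,
$O_z$ holds for some $z\in Z\cap A$, and then $o\lr z$. Thus
\[
\Pp(|Z|\ge k',\ o\nlr A)\le3\tau .
\]
Adding this to~\eqref{eq:thin} and~\eqref{eq:target} proves the lemma.
\end{proof}

\section{The choice of scales, and the relay between cubes}\label{sec:relay}

Suppose that $\theta(\beta)>0$. Fix $\delta\in(0,\frac12)$ such that site percolation on $\Z^2$ with
parameter $1-2\delta$ percolates, and put $\tau=\delta^2/400$. Take $m$ from Lemma~\ref{lem:sectors}
with $\gamma=\tau^3$, then $N$ from Lemma~\ref{lem:extension}, and then $\ell$ and $q<\beta$ from
Lemma~\ref{lem:sectors}. With $r=5\ell$, define for $v\in\Z^2$
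\[
c_v=(4r+1)(v_1,v_2,0,\dots,0),\qquad B_v=\Lam_r(c_v),\qquad Q_v=\Lam_{2r}(c_v).
\]
No two of the cubes $Q_v$ intersect.

\begin{lemma}[relay]\label{lem:relay}
Let $v$ and $x$ be adjacent in $\Z^2$. In any finite model in which $Q_v\cup Q_x$ is $q$-fresh, every
vertex $o$ satisfies $\Pp(o\many B_v,\ o\nmany B_x)\le100\tau$.
\end{lemma}

\begin{proof}
By symmetry, take $c_v=0$ and $c_x=(4r+1)e_1$. Let $R_0=B_v$ and
\[
R_i=\bigl([-r+i\ell+1,\ 5r+1]\times[-r,r]^{d-1}\bigr)\cap\Z^d\qquad(1\le i\le20),
\]
so that $R_{20}=B_x$. Let $z\in R_{i-1}$, and note that $\Lam_r(z)\subset Q_v\cup Q_x$. Let
$\varepsilon_j$ be the sign of $(c_x-z)_j$, taken to be $+1$ at zero.

We claim that $z+y\in R_i$ for all $y\in\Gamma_{1,\varepsilon}$. For $j\ge2$ we have $z_jy_j\le0$, so
$|z_j+y_j|\le r$. If $z_1\le4r+1$, then $\ell+1\le y_1\le r$, so $-r+i\ell+1\le z_1+y_1\le5r+1$. If
$z_1>4r+1$, then $-r\le y_1<0$, so $3r+1\le z_1+y_1\le5r+1$. This proves the claim.

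By~\eqref{eq:sectors}, it follows that $\Pp(\Lam_m(z)\nmany R_i)\le\tau^3$ for all $z\in R_{i-1}$.
Lemma~\ref{lem:extension} gives $\Pp(o\many R_{i-1},\ o\nmany R_i)\le5\tau$, and we sum over $i$.
\end{proof}

\section{Exploration and the proof of Theorem~\ref{thm:main}}\label{sec:exploration}

We keep these constants and work under $\Pp_q$. Add to $\Z^d$ a vertex $o$, joined to each point of
$B_0$ by an edge that is always open. For finite $X\subset\Z^2$, let
$V_X=\{o\}\cup\bigcup_{v\in X}Q_v$, and let $\cF_X$ be generated by the edges inside $V_X$. For
$v\notin X$ put
\[
H(X,v)=\{o\many B_v\text{ in }V_{X\cup\{v\}}\}.
\]
Say that $v$ is \emph{ready for $X$} if $\Pp_q(H(X,v)\mid\cF_X)\ge1-\delta$. Say that $v$
\emph{succeeds after $X$} if $H(X,v)$ occurs and every neighbour $x\notin X$ of $v$ is ready for
$X\cup\{v\}$. Success is an event in $\cF_{X\cup\{v\}}$.

\begin{lemma}\label{lem:ready}
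Suppose that $v$ is ready for $X$. Then
\begin{enumerate}
\item[\textup{(a)}] $v$ is ready for every finite $X'\supset X$ with $v\notin X'$;
\item[\textup{(b)}] $\Pp_q(v\text{ succeeds after }X\mid\cF_X)\ge1-2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The event $H(X,v)$ depends only on edges inside $V_X$ and edges touching $Q_v$. None of the latter
lies inside $V_{X'}$, so $\Pp_q(H(X,v)\mid\cF_{X'})=\Pp_q(H(X,v)\mid\cF_X)$. It remains to note that
$H(X,v)\subset H(X',v)$.

(b) Let $X'=X\cup\{v\}$, and let $x\notin X$ be a neighbour of $v$. Given $\cF_X$, the edges inside
$V_{X'\cup\{x\}}$ form a finite model in which $Q_v\cup Q_x$ is $q$-fresh. By Lemma~\ref{lem:relay},
\[
\Pp_q\bigl(H(X,v)\setminus H(X',x)\mid\cF_X\bigr)\le100\tau .
\]
Since $H(X,v)\in\cF_{X'}$, Markov's inequality gives
\[
\Pp_q\bigl(H(X,v),\ x\text{ is not ready for }X'\mid\cF_X\bigr)\le100\tau/\delta=\delta/4 .
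\]
There are at most four such $x$, and $H(X,v)$ fails with conditional probability at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:basic} gives $0<\beta_c<\infty$. Assume that $\theta(\beta_c)>0$, and make the choices of
Section~\ref{sec:relay} with $\beta=\beta_c$.

We examine sites of $\Z^2$ one at a time, writing $X$ for the set examined so far. The first site is
$0$. Each later site is the first unexamined neighbour of a good site, in a fixed enumeration of
$\Z^2$, and we stop if there is none. To examine $v$, reveal the edges inside $V_{X\cup\{v\}}$ and toss
an extra coin. Call $v$ \emph{good} if it succeeds after $X$ and the coin shows heads.

The site $0$ is ready for $\varnothing$, because~\eqref{eq:sectors} implies $|B_0|\ge N$. Every later
site is ready when its turn comes, by the definition of success and Lemma~\ref{lem:ready}(a). At that
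time only the edges inside $V_X$ have been revealed. By Lemma~\ref{lem:ready}(b), we can therefore
bias the coin, as a function of the past, so that the site is good with conditional probability
exactly $1-2\delta$. The set of good sites then has the law of the open cluster of $0$ in site
percolation with parameter $1-2\delta$, so it is infinite with positive probability.

For each good $v$, an open path in $\Z^d$ joins $B_0$ to $B_v$. Since $B_0$ is finite and the boxes
$B_v$ are disjoint, it follows that $\theta(q)>0$. This is impossible, as $q<\beta_c$.
\end{proof}

\section{The corollary, and the role of the hypotheses}\label{sec:corollary}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Here $T(n)=O(n^{-\alpha})$, so Theorem~\ref{thm:main} applies with $\sigma=\alpha/2$.
\end{proof}

\begin{remark}[the hypotheses]
The tail condition serves only to provide~\eqref{eq:doubling}, which is used once, in
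Lemma~\ref{lem:sectors}. Condition (Sym) makes all sectors, and all coordinate directions,
equivalent. Condition (Pos) ensures that $\beta_c$ is finite and that a seed can be open. The
assumption $d\ge2$ is needed for the comparisons with planar percolation. It cannot be dropped,
since in one dimension a kernel of order $|x|^{-2}$ has a discontinuous transition~\cite{AN}.
\end{remark}

\begin{remark}[what is not covered]
The proof works whenever there is $c<1$ such that $T(4\ell)\le c\,T(2\ell)$ for infinitely many
$\ell$. It does not cover summable kernels with a slowly varying tail, such as $T(n)\sim1/\log n$.
\end{remark}

\end{document}
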